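# Forests in the random minimum spanning tree up to the scale $n^{1/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the minimum spanning tree of $K_n$ with i.i.d. continuous weights. Makowiec proved that $n^m\,\mathbb P(F\subseteq M_n)$ converges to an explicit constant $\Psi(F)$ for each fixed forest $F$ with $m$ edges. We prove that the relative error is $O(m^3/n)$, uniformly over all forests with $m=O(n^{1/3})$. Both exponents are optimal. In particular, a ball of radius $r$ in $M_n$ has expected size $(1+o(1))r^3/36$ whenever $r\to\infty$ and $r=o(n^{1/3})$, which answers a question of Makowiec.

## 1. Introduction

Put $U(y)=1-e^{-y}$ and $g(y)=y/U(y)$. The *sides* of an edge $e$ of a forest $F$ are the two components of $F-e$ containing its endpoints. Give the vertices i.i.d. $\mathrm{Exp}(1)$ variables $\eta_v$. Take the minimum on each side of $e$, and let $\eta_e$ be the larger of the two minima. Define
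$$\Psi(F)=\mathbb E\prod_{e\in E(F)}g(\eta_e).$$
On trees this is the function of [M], since $g\circ U^{-1}$ is the inverse of the giant-component density. It is multiplicative over components, and $\Psi\ge1$.

Let $P_k$ be the path with $k$ edges, and let $\mathrm{emb}_n(T)$ count the injective embeddings of $T$ in $M_n$. Let $\mathrm{vol}_n(r)$ count the vertices of $M_n$ at distance between $1$ and $r$ from vertex $1$. Let $\mathrm{vol}_\infty(r)$ be the same quantity in the local limit of $M_n$.

### Previous results

Makowiec [M, Theorem 1.1] proved that $n^{|E(F)|}\mathbb P(F\subseteq M_n)\to\Psi(F)$ for each *fixed* forest $F$, and that $\mathrm{emb}_n(T)/n\to\Psi(T)$ in $L^p$ for each *fixed* tree $T$. No rate is given. He deduced that $\mathbb E\,\mathrm{vol}_\infty(r)\sim r^3/36$, together with exponential tail bounds in which $n\to\infty$ first. He asked whether $\mathbb E\,\mathrm{vol}_n(r)\sim r^3/36$ remains true for $r=o(n^{1/3})$ [M, Question 1.7].

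For forests with two edges, Gupta [G] expressed the inclusion probability through the expected weight of $M_n$. Combined with [CFIJS], this gives a rate in that case. At the global scale, $n^{-1/3}M_n$ has a Gromov–Hausdorff–Prokhorov limit $\mathscr M$ [ABGM], which has Hausdorff dimension 3 [BM2]. I know of no earlier asymptotic formula for the inclusion probability of a growing forest.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for every $n$ and every forest $F\subseteq K_n$ with $m\geq1$ edges,
$$\left|\frac{n^m\,\mathbb P(F\subseteq M_n)}{\Psi(F)}-1\right|\le C\varepsilon\, e^{C\sqrt\varepsilon},\qquad\text{where }\varepsilon=\frac{m^3}{n}.$$

There is no restriction on the shape, the degrees or the number of components of $F$.

**Corollary 2.**

(a) For $1\le k\le n^{1/3}$, we have $\mathbb P(d_{M_n}(1,2)=k)=(1+O(k^3/n))\,\Psi(P_k)/n$.

(b) For each $p\in\mathbb N$ and $1\le r\le n^{1/3}$,
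$$\mathbb E\,\mathrm{vol}_n(r)^p=(1+O_p(r^3/n))\,\mathbb E\,\mathrm{vol}_\infty(r)^p .$$
In particular, $\mathbb E\,\mathrm{vol}_n(r)\sim r^3/36$ whenever $r\to\infty$ and $r=o(n^{1/3})$.

(c) For all $n,r\ge1$ and $\lambda\ge0$, we have $\mathbb P(\mathrm{vol}_n(r)\ge\lambda r^3)\le Ce^{-c\lambda}$.

(d) The distance $\mathscr D$ between two independent mass-distributed points of $\mathscr M$ satisfies $\mathbb P(\mathscr D\le x)=x^3/36+O(x^6)$.

**Corollary 3.** For each even $p\ge2$ and $1\le k\le n^{1/3}$,
$$\mathbb E\left|\frac{\mathrm{emb}_n(P_k)}{n\Psi(P_k)}-1\right|^p=O_p(k^3/n).$$
For each fixed tree $T$, we have $\|\mathrm{emb}_n(T)/n-\Psi(T)\|_2=O_T(n^{-1/2})$.

Section 5 shows that the asymptotic formula fails for some path with at most $4n^{1/3}$ edges, and that its error has order exactly $1/n$ for two disjoint edges. So neither exponent in $m^3/n$ can be improved. We do not determine the law of $\mathscr D$ beyond (d).

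### Method

Since $\Psi(F)$ can be exponentially large in $m$, a coupling that succeeds with high probability is not enough. We write $n^m\mathbb P(F\subseteq M_n)$ exactly as an expected product of connection times. We then realise these times in a queue whose arrival times are the variables $\eta_v$ defining $\Psi$. After a change of measure, the two products can be compared factor by factor. An exact sum rule removes what would otherwise be a logarithmic loss.

Throughout, $C,c>0$ are absolute constants that may change from line to line. We assume that $F$ has no isolated vertices, so $q:=|V(F)|\le 2m$, and we put $N=n-q$. We use the elementary bounds
$$1+y/2\le g(y)\le1+y,\qquad 0\le(\log g)'\le 1/2. \tag{1}$$

## 2. Three tools

Give the complete graph on a finite set $V$ independent exponential weights $w_e$ of mean $n$. Let $G(t)$ be the graph of edges of weight at most $t$. Let $R(u,v)$ be the first $t$ at which $u$ and $v$ are connected in $G(t)$.

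### A product formula

Suppose $V(F)\subseteq V$. For $e\in E(F)$, let $\tau_e$ be the first $t$ at which the endpoints of $e$ are connected in $G(t)\cup(F-e)$. It is an increasing function of $(R(u,v))_{u,v\in V(F)}$.

**Lemma 4.** $n^m\,\mathbb P(F\subseteq M_{|V|})=\mathbb E\prod_e\tau_e$.

*Proof.* As in [M] and [G], we separate the weights of $F$ from the other weights. Define $\tau_e^0\in(0,\infty]$ like $\tau_e$, but with the edges of $F$ removed from $G(t)$.

Almost surely, $F$ lies in the minimum spanning tree if and only if $w_e<\tau^0_e$ for all $e\in E(F)$. Indeed, if $w_e<\tau_e^0$, then no path of lighter edges joins the endpoints of $e$, so $e$ is in the tree. Conversely, suppose $F$ is in the tree. Lowering the weights of $F-e$ towards zero does not change the tree, so the cycle property gives $w_e<\tau_e^0$.

Now $\tau_e=\min(w_e,\tau_e^0)$, and $\mathbb E\min(w_e,a)=n\,\mathbb P(w_e<a)$ for $a\in(0,\infty]$. Condition on the weights outside $F$ and multiply over $e$. ∎

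### A queue

Let customers arrive at a single server at the times of a finite set $A\subset[0,\infty)$. Each needs service time $t/n$. Customer $z$ starts a new busy period exactly when $n(z-s)>t\,|A\cap[s,z)|$ for every earlier arrival $s$. So customers $x<y$ share a busy period exactly when $t\ge R_A(x,y)$, where
$$R_A(x,y)=\max_{z\in A\cap(x,y]}\ \min_{s\in A,\,s<z}\frac{n(z-s)}{|A\cap[s,z)|}.$$
This quantity is translation invariant and does not depend on arrivals after $y$. Adding customers increases the workload, so it can only decrease $R_A(x,y)$.

If a busy period starts at $s$ and contains customer $y>s$, then $t\,|A\cap[s,y)|\ge n(y-s)$. This gives the upper bound below. Taking $s=\min A$ in the definition gives the lower bound:
$$\min_{z\in A\cap(x,y]}\frac{|A\cap[0,z)|}{nz}\ \le\ \frac1{R_A(x,y)}\ \le\ \max_{0\le s\le x}\frac{|A\cap[s,y)|}{n(y-s)}. \tag{2}$$

The following encoding is a form of Limic's simultaneous breadth-first walk [L]; see also [MR]. We derive it from the Prim order, as used by Broutin and Marckert [BM1, BM2], because we need vertex labels and the sum rule (3).

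**Lemma 5.** Fix $\rho\in V$. There are variables $(\eta_v)_{v\in V}$, with $\eta_\rho=0$ and the others i.i.d. $\mathrm{Exp}(1)$, such that for $A=\{\eta_v:v\in V\}$, almost surely $R(u,v)=R_A(\eta_u,\eta_v)$ whenever $\eta_u<\eta_v$, and
$$\sum_{x\in A,\ x<y}R_A(x,y)=n(y-\min A)\qquad(y\in A). \tag{3}$$
The same holds with all the $\eta_v$ i.i.d. $\mathrm{Exp}(1)$.

*Proof.* Run Prim's algorithm from $v_0=\rho$. Let step $j$ add the vertex $v_j$ by an edge of weight $W_j$. If $W_j>t$, no edge of $G(t)$ leaves $\{v_0,\dots,v_{j-1}\}$. Otherwise $v_j$ has an earlier neighbour in $G(t)$. Hence $R(v_i,v_j)=\max_{i<l\le j}W_l$.

Put $\xi_j=\sum_{i<j}R(v_i,v_j)$. Then
$$\xi_j-\xi_{j-1}=f_j(W_j),\qquad\text{where } f_j(x)=\sum_{i<j}\big(x-R(v_i,v_{j-1})\big)_+ .$$
Given the first $j-1$ steps, the weights from visited to unvisited vertices are independent, and those at $v_i$ are conditioned to exceed $R(v_i,v_{j-1})$. So $W_j>x$ has conditional probability $\exp(-(|V|-j)f_j(x)/n)$, and $v_j$ is an independent uniform unvisited vertex. Thus $(\xi_j-\xi_{j-1})/n$ is exponential with rate $|V|-j$, independently of the past. These are the spacings of exponential order statistics, so $\eta_{v_j}=\xi_j/n$ has the required law. Also $\xi_j-\xi_i\ge(j-i)W_j$ for all $i<j$. Equality holds when $i$ is the last index before $j$ with $W_i>W_j$, or $i=0$ if there is none. Thus $W_j=\min_{i<j}(\xi_j-\xi_i)/(j-i)$, which gives $R=R_A$. The definition of $\xi_j$ now gives (3).

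For the last statement, choose $\rho$ uniformly and add one independent exponential variable of rate $|V|$ to all arrival times. ∎

### A line-crossing bound

Take $N$ i.i.d. $\mathrm{Exp}(1)$ points. Let $\nu(I)$ be the number of them in $I$, and let $\mu(I)=\mathbb E\nu(I)$.

**Lemma 6.** For any nested family of intervals, $0<\gamma\le1$ and $a\ge0$,
$$\mathbb P\big(\exists I:\ |\nu(I)-\mu(I)|>\gamma\mu(I)+a/\gamma\big)\le4e^{-a}.$$

*Proof.* For a Poisson process of intensity $\mu$, the variables $\exp(\lambda\nu(I)-(e^\lambda-1)\mu(I))$ form a martingale along the family. Take $\lambda=\pm\gamma$ and use $e^\lambda-1-\lambda\le\lambda^2$. The maximal inequality bounds each one-sided event by $e^{-a}$.

Each one-sided event is monotone in the point set. Since $N$ is a median of the Poisson$(N)$ law, passing to exactly $N$ points costs at most a factor 2. ∎

We use two consequences. First, for given $y$ and $\gamma$ there is a random $\Lambda\ge0$ with $\mathbb P(\Lambda>a)\le8e^{-a}$ such that
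$$|\nu(I)-\mu(I)|\le\gamma\mu(I)+\Lambda/\gamma\quad\text{for all } I=[0,s)\text{ and }I=[s,y). \tag{4}$$
Second, for $0<b<1$, taking $\gamma=b/2$ and $a=\gamma^2\mu_0$ gives
$$\mathbb P\big(\exists z:\ \mu[0,z)\ge\mu_0,\ \nu[0,z)<(1-b)\mu[0,z)\big)\le4e^{-b^2\mu_0/4}. \tag{5}$$

## 3. A rough upper bound

**Proposition 7.** For every forest $F\subseteq K_n$, we have $n^m\mathbb P(F\subseteq M_n)\le Ce^{C\sqrt\varepsilon}\,\Psi(F)$.

*Proof. Case $m>n/20$.* Use the rooted form of Lemma 5. By (3), some vertex $o$ satisfies $\sum_vR(o,v)\le2\sum_v\eta_v$. Orient each tree of $F$ away from a vertex minimising $R(o,\cdot)$. If $v$ is the head of $e$, then $\tau_e\le R(o,v)$. The heads are distinct and differ from $o$. By the AM–GM inequality,
$$\prod_e\tau_e\le\prod_{v\ne o}(1+R(o,v))\le\Big(1+\frac2{n-1}\sum_v\eta_v\Big)^{n-1}\le4^n e^{\sum_v\eta_v/2}.$$
The expectation is at most $8^n\le e^{C\sqrt\varepsilon}$. Apply Lemma 4 and $\Psi\ge1$.

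*Case $m\le n/20$.* Apply the i.i.d. form of Lemma 5 to the $N\ge0.9n$ vertices outside $F$. Put
$$\delta=\inf\{s>0:\ \nu[0,z)\ge e^{-s}NU(z)\text{ for all }z\ge s\},\qquad K=e^\delta n/N.$$
Let $y>\delta$ and $t=Kg(y)$. For $z\in(\delta,y]$, the work arriving before time $z$ is $t\,\nu[0,z)/n\ge g(y)U(z)\ge z$. So one busy period covers $(\delta,y]$. Its customers form a set $\mathcal C_y$ that is connected in $G(t)$ and satisfies $t|\mathcal C_y|/n\ge y-\delta$. These sets increase with $y$.

For $v\in V(F)$, let $\alpha_v$ be the infimum of those $y>\delta$ for which $v$ has an edge of weight at most $Kg(y)$ to $\mathcal C_y$. Given the outside weights and arrival times, the $\alpha_v$ are independent, and $\alpha_v>y$ has probability at most $e^{-(y-\delta)}$. So each is stochastically dominated by $\delta+\mathrm{Exp}(1)$.

We have $\tau_e\le Kg(\alpha_e)$, where $\alpha_e$ is the larger of the minima of $\alpha$ on the two sides of $e$. By (1), $g(\delta+x)\le e^{\delta/2}g(x)$. Lemma 4 therefore gives
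$$n^m\mathbb P(F\subseteq M_n)\le\Psi(F)\,(n/N)^m\,\mathbb Ee^{3m\delta/2}.$$

By (5), $\mathbb P(\delta>s)\le4e^{-NU(s)^3/4}$. For $s\ge3$, the event $\delta>s$ forces at least $N/2$ arrivals after time $s$, so its probability is at most $2^Ne^{-sN/2}\le e^{-sN/4}$. With $\lambda=3m/2\le N/12$, we obtain
$$\mathbb Ee^{\lambda\delta}\le2+4\int_0^3\lambda e^{\lambda s-cNs^3}\,ds\le2+4\exp\Big(\max_{s\ge0}(2\lambda s-cNs^3)\Big)\le Ce^{C\sqrt\varepsilon}.$$
Finally, $(n/N)^m\le e^{Cm^2/n}\le e^{C\sqrt\varepsilon}$. ∎

## 4. Proof of Theorem 1

By Proposition 7, we may assume that $\varepsilon$ is smaller than a suitable absolute constant. In particular, $N\ge n/2$ and $q^2\le n$.

### 4.1 Change of measure

Apply Lemma 5 to $V=[n]$, with i.i.d. arrival times. Call the arrival times of the vertices of $F$ *marks*, and list them as $y_1<\dots<y_q$. Let $\nu$ count the $N$ unmarked arrivals. We have $\eta_e=y_{k(e)}$, where $k(e)\ge2$ depends only on the order in which the vertices of $F$ arrive.

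For $2\le l\le q$ put
$$R_l=R_A(y_{l-1},y_l),\qquad S_l=R_A(y_1,y_l)=\max_{2\le j\le l}R_j,\qquad X_l=\frac{S_l}{g(y_l)}.$$
Below, any term with an index larger than $q$ is to be omitted. We claim that
$$\min_{l\ge k(e)}R_l\le\tau_e\le S_{k(e)}. \tag{6}$$
At time $S_{k(e)}$, the earliest vertices of the two sides of $e$ are connected. This gives the upper bound. If $t<\min_{l\ge k(e)}R_l$, each mark of rank at least $k(e)$ is the only mark in its component of $G(t)$. One side of $e$ consists entirely of such marks, so $\tau_e>t$. This gives the lower bound.

Define a probability measure $\mathbb Q$ by $d\mathbb Q/d\mathbb P=\prod_eg(\eta_e)/\Psi(F)$. Under $\mathbb Q$, the unmarked arrivals are still i.i.d. $\mathrm{Exp}(1)$ and independent of the marks. By Lemma 4, we must prove that
$$\mathbb E_{\mathbb Q}Z=1+O(\varepsilon),\qquad\text{where } Z=\prod_e\frac{\tau_e}{g(\eta_e)}.$$
By (6), $\tau_e\ge S_{k(e)}\min_l(R_l/S_l)$. Since $R_2=S_2$, Bernoulli's inequality gives
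$$\Pi\,(1-D)\le Z\le\Pi, \tag{7}$$
where
$$\Pi=\prod_eX_{k(e)},\qquad D=m\Big(1-\frac{R_3}{S_3}\Big)+\mathbf 1\{R_l<S_l\text{ for some }l\ge4\}.$$

### 4.2 The marks under $\mathbb Q$

Set $y_0=0$ and
$$\Delta_j=y_j-y_{j-1},\qquad u_j=U(y_j),\qquad\sigma_j=\Big(\frac{1+y_j}{n\Delta_j}\Big)^{1/2}.$$

**Lemma 8.**

(a) For $j=1,2$ and $s>0$, we have $\mathbb Q(\sigma_j>s)\le Cq/(ns^2)$.

(b) We have $\mathbb E_{\mathbb Q}u_2^{-1}\le Cq$, $\ \mathbb E_{\mathbb Q}u_3^{-2}\le Cq^2$ and $\mathbb E_{\mathbb Q}\dfrac{1+y_3}{y_3-y_1}\le Cq$.

(c) Fix $c>0$ and $b\in\{\frac12,1,2\}$. If $j\le l$ and $l>b+1$, then, with $C$ depending on $c$,
$$\mathbb E_{\mathbb Q}\big[\sigma_j^{2-b}e^{-cu_l^2/\sigma_j^2}\big]\le C\,\frac qn\Big(j+\Big(\frac ql\Big)^b\Big).$$

*Proof.* Orient each tree of $F$ away from its earliest vertex. The head of $e$ has rank at least $k(e)$, and the heads are distinct. So at most $q-j+1$ edges have $k(e)\ge j$.

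Under $\mathbb P$, the spacings $\Delta_j$ are independent exponentials of rates $q-j+1$, independent of the arrival order. Under $\mathbb Q$, condition on the order and on all spacings except $\Delta_j$. By (1), the conditional density $f$ of $\Delta_j$ satisfies
$$-(q-j+1)\le(\log f)'\le-(q-j+1)/2 .$$
Its hazard rate therefore lies in $[1/2,q]$. In particular, $f\le q$, the conditional mean is at most 2, and $\Delta_j$ conditionally dominates an exponential of rate $q$.

It follows that a sum $Y$ of $i$ distinct spacings dominates $\mathrm{Gamma}(i)/q$, even given the remaining spacings. Hence
$$\mathbb E_{\mathbb Q}[Y^{-b}\mid\text{remaining spacings}]\le C(q/i)^b\qquad(i>b). \tag{8}$$
This gives (b), because $1/U(y)\le1+1/y$ and $\frac{1+y_3}{y_3-y_1}=1+\frac{1+\Delta_1}{\Delta_2+\Delta_3}$.

Next, $\sigma_j^2=\frac1n+\frac{1+y_{j-1}}{n\Delta_j}$. Since $f\le q$,
$$\mathbb Q(\sigma_j>s\mid\text{other spacings})\le\frac{2q(1+y_{j-1})}{ns^2}; \tag{9}$$
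the bound is trivial when $s^2\le2/n$. This gives (a).

For (c), put $Y=y_l-\Delta_j\ge y_{j-1}$ and $v=U(Y)\le u_l$. Then
$$\sigma_j^{2-b}e^{-cu_l^2/\sigma_j^2}\le Cv^{2-b}\min\{(\sigma_j/v)^3,(\sigma_j/v)^{2-b}\}.$$
Sum (9) over dyadic ranges of $\sigma_j/v$. Since $2-b<2<3$, the conditional expectation given the other spacings is at most
$$C\frac qn(1+y_{j-1})v^{-b}\le C\frac qn\big(1+y_{j-1}+Y^{-b}\big).$$
The last step follows by considering $Y\le1$ and $Y>1$ separately. Now use $\mathbb E_{\mathbb Q}y_{j-1}\le2j$ and (8) with $i=l-1$. ∎

### 4.3 Estimates given the marks

Write $\mathbb P'$, $\mathbb E'$ and $\|\cdot\|_p$ for probability, expectation and norms conditional on the arrival times of $V(F)$. Put
$$\sigma=\max(\sigma_1,\sigma_2),\qquad\bar\sigma_l=\max(\sigma_1,\sigma_l),\qquad\mathcal G=\{\sigma\le1/m\},\qquad\chi_l=X_l^{-1}-1 .$$
Lemma 8(a) gives $\mathbb Q(\mathcal G^c)\le C\varepsilon$. We also have
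$$nu_1\ge\sigma_1^{-2},\qquad\frac{1+y_l}{n(y_l-y_1)}\le\sigma_2^2\quad(l\ge2). \tag{10}$$
The first inequality follows from (1). The second holds because its left side decreases in $l$.

By (2) and the monotonicity of $g$, every $X_l$ is at most
$$H:=\sup_{z>y_1}\frac{nU(z)}{1+\nu[0,z)}\ \ge1.$$

**Lemma 9.**

(a) $\|H-1\|_p\le C_p\sigma_1$. If $\sigma_1\le1/m$, then $\mathbb E'H^{2m}\le C$.

(b) On $\mathcal G$, $\|\chi_l\|_p\le C_p\sigma$ for all $l\geq2$.

(c) For all positions of the marks, $\mathbb E'|X_2-1|\le C\sigma$ and $\|1-R_3/S_3\|_p\le C_p\bar\sigma_3$.

*Proof.* Let $H_0=NH/n$ and $\mu_1=Nu_1\ge1/(2\sigma_1^2)$. If $H_0>\lambda>1$, then some $z$ satisfies $\mu[0,z)\ge\max(\lambda,\mu_1)$ and $\nu[0,z)<\mu[0,z)/\lambda$. By (5),
$$\mathbb P'(H_0>\lambda)\le\begin{cases}4e^{-\mu_1(\lambda-1)^2/16},&1<\lambda\le2,\\ 4e^{-(\mu_1+\lambda)/32},&\lambda>2.\end{cases}$$
Integration gives $\|(H_0-1)_+\|_p\le C_p\mu_1^{-1/2}$. If $\mu_1\ge m^2/2$, it also gives
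$$\mathbb E'H_0^{2m}\le1+8\int_0^\infty e^{2x-x^2/32}\,dx+4\cdot32^{2m}(2m)!\,e^{-m^2/64}\le C.$$
Since $n/N-1\le2q/n\le2\sigma_1$ and $(n/N)^{2m}\le C$, part (a) follows.

Now let $x<y$ be marks, with $k$ marks before $y$. Suppose that $\frac{1+y}{n(y-x)}\le\gamma^2\le1$. The exponential density is decreasing, so $\mu[s,y)/(y-s)\le N/g(y)$. Hence (2) and (4) give
$$\frac{g(y)}{R_A(x,y)}-1\le(1+\Lambda)\gamma+k\gamma^2. \tag{11}$$

For (b), use $\chi_l\ge-(H-1)$, and apply (11) with $\gamma=\sigma_2$. This is allowed by (10), and $q\sigma_2\le2$ on $\mathcal G$.

For (c), use
$$|X_2-1|\le(H-1)+\min\{1,(\chi_2)_+\},\qquad 1-\frac{R_3}{S_3}\le(H-1)+\min\Big\{1,\Big(\frac{g(y_3)}{R_3}-1\Big)_+\Big\}.$$
Apply (11) with $\gamma=\sigma_2$ and $\gamma=\sigma_3$, respectively. If that value exceeds 1, bound the minimum by 1 instead. ∎

The next lemma sharpens these estimates using the strict concavity of $U$. For $l\ge3$, let $\mathcal B_l$ be the event that, for some $t$, a busy period containing $y_l$ starts at a point $s\in(y_1,y_{l-1}]$ with at most two marks in $[s,y_l)$. Then
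$$\{R_3<S_3\}\subseteq\mathcal B_3,\qquad\{R_l<S_l\text{ for some }l\ge4\}\subseteq\bigcup_{l\ge4}\mathcal B_l. \tag{12}$$
Indeed, if $R_l<S_l$, then at $t=R_l$ some busy period contains $y_{l-1}$ and $y_l$ but not $y_1$. If its first mark is $y_i$, then $\mathcal B_{i+1}$ occurs. If $i=2$ and $l\ge4$, then $\mathcal B_4$ also occurs.

**Lemma 10.** Put $\omega_l=\dfrac{q(1+y_l)}{n(y_l-y_1)}$. For $l\ge3$,
$$\mathbb P'(\mathcal B_l)\le Ce^{-cu_l^2/\bar\sigma_l^2}. \tag{13}$$
On $\mathcal G$, for $l\ge2$,
$$\|\chi_l\|_8\le C\big((nu_l)^{-1/2}+\omega_l+\sigma e^{-cu_l^2/\sigma^2}\big), \tag{14}$$
$$|\mathbb E'\chi_l|\le C\big((nu_l^2)^{-1}+\omega_l+\sigma e^{-cu_l^2/\sigma^2}\big). \tag{15}$$

*Proof.* Write $y=y_l$ and $u=u_l$. Use (4) with $\gamma=u/12$, and put $L=\Lambda/\gamma+2$. Then $uL\le12\Lambda+2$ has a uniformly exponential tail.

For $0<s<y$, let $a(s)=\mu[0,s)/s=N/g(s)$ and $b(s)=\mu[s,y)/(y-s)$. By (1),
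$$\frac{a(s)}{b(s)}=\frac{e^s-1}{s}\,g(y-s)\ge1+\frac y2\ge1+6\gamma .$$
Since $\gamma\le1/12$, this implies $(1+\gamma)b(s)\le(1-3\gamma)a(s)$. So (4) gives
$$\frac{\nu[s,y)+2}{y-s}-\frac{\nu[0,s)}s\le\Big(\frac Ls-\gamma a(s)\Big)+\Big(\frac L{y-s}-\gamma a(s)\Big). \tag{16}$$

For $\kappa>0$, let $\mathcal E_\kappa=\{L\le u/(48\kappa^2)\}$. Then $\mathbb P'(\mathcal E_\kappa^c)\le Ce^{-cu^2/\kappa^2}$. Note that $\gamma N\ge un/24$ and $a(s)\ge N/(1+y)$. Hence, on $\mathcal E_\kappa$, both brackets in (16) are nonpositive whenever
$$nU(s)\ge\frac1{2\kappa^2}\quad\text{and}\quad\frac{n(y-s)}{1+y}\ge\frac1{2\kappa^2}. \tag{17}$$

*Proof of (13).* Take $\kappa=\bar\sigma_l$. Then (17) holds for all $s\in[y_1,y_{l-1}]$. On $\mathcal B_l$, the start $s$ of the busy period satisfies
$$\frac{\nu[s,y)+2}{y-s}\ge\frac nt>\frac{\nu[0,s)}s .$$
By (16), this is impossible on $\mathcal E_\kappa$.

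*Proof of (14) and (15).* Take $\kappa=\sigma$. Every $s$ between $y_1$ and $y/2$, in either order, satisfies $s\ge y_1/2$ and $y-s\ge(y-y_1)/2$. By (10), it satisfies (17). Define
$$h(s)=\frac sy\,\nu[0,y)-\nu[0,s)=\frac{s(y-s)}y\Big(\frac{\nu[s,y)}{y-s}-\frac{\nu[0,s)}s\Big).$$
By (16), $h\le L$ on $[0,y]$. On $\mathcal E_\sigma$ we also have $h\le0$ between $y_1$ and $y/2$. Consequently, on $\mathcal E_\sigma$,
$$\frac{\nu[0,z)}z=\frac{\nu[0,y)}y-\frac{h(z)}z\ge\frac{\nu[0,y)-2L}y\qquad(y_1\le z\le y),$$
$$\frac{\nu[s,y)}{y-s}=\frac{\nu[0,y)}y+\frac{h(s)}{y-s}\le\frac{\nu[0,y)+2L}y\qquad(0\le s\le y_1).$$
Insert these bounds in (2), allowing for at most $q$ marks, and multiply by $g(y)=y/u$. With $\beta=\nu[0,y)/(nu)-1$, we get
$$|\chi_l-\beta|\le\frac{2L}{nu}+\omega_l\qquad\text{on }\mathcal E_\sigma. \tag{18}$$

The count $\nu[0,y)$ is Binomial$(N,u)$, and $nu\ge1$ on $\mathcal G$. Therefore
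$$|\mathbb E'\beta|=q/n\le\omega_l,\qquad\|\beta\|_p\le C_p(nu)^{-1/2}\le C_p\sigma.$$
Lemma 9(b) and Hölder's inequality now give
$$\big\|(|\chi_l|+|\beta|)\mathbf 1_{\mathcal E_\sigma^c}\big\|_8\le C\sigma e^{-cu^2/\sigma^2}.$$
Together with (18) and $\mathbb E'L\le C/u$, this proves (15).

For (14), note that on $\mathcal E_\sigma$ we have $L\le nu^2$, by (10). There $L/(nu)\le(uL)^{1/2}(nu)^{-1/2}$, and the $L^8$ norm of the right side is at most $C(nu)^{-1/2}$. ∎

### 4.4 The contribution of $\mathcal G$

**Second moments.** On $\mathcal G$ we have $\omega_l\le q\sigma_2^2$ and $\sigma^2\le m^{-1/2}\sigma^{3/2}$. Lemma 8(a) gives $\mathbb E_{\mathbb Q}[\sigma_2^4;\mathcal G]\le Cq/(nm^2)$. Square (14), and apply Lemma 8(b) and Lemma 8(c) with $b=1/2$ and $j=1,2$. This gives
$$\mathbb E_{\mathbb Q}\big[\|\chi_l\|_8^2;\mathcal G\big]\le Cm/n\qquad(l\ge2). \tag{19}$$

**First moments.** We claim that
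$$\big|\mathbb E_{\mathbb Q}[X_l-1;\mathcal G]\big|\le Cm^2/n\qquad(l\ge2). \tag{20}$$
We have $X_l-1=-X_l\chi_l=-\chi_l+X_l\chi_l^2$ and $X_l\le H$. By Lemma 9(a), on $\mathcal G$,
$$\|X_l-1\|_4\le C\|\chi_l\|_8,\qquad|\mathbb E'(X_l-1)|\le|\mathbb E'\chi_l|+C\|\chi_l\|_8^2. \tag{21}$$
For $l\ge3$ we have $u_l\ge u_3$ and $\omega_l\le\omega_3$. So (20) follows from (15), (19), Lemma 8(b) and Lemma 8(c) with $b=1$.

For $l=2$ this argument would lose a logarithm, and we use the sum rule instead. The density $d\mathbb Q/d\mathbb P$ does not involve $y_1$. So under $\mathbb Q$, given $y_2=y$, the mark $y_1$ is an $\mathrm{Exp}(1)$ variable conditioned to be less than $y$. Marks after $y_2$ do not affect $S_2$.

Let $\eta'_1,\dots,\eta'_{N+1}$ be i.i.d. $\mathrm{Exp}(1)$, and put $A'=\{\eta'_1,\dots,\eta'_{N+1},y\}$. By exchangeability and (3), for almost every $y$,
$$\mathbb E_{\mathbb Q}[S_2\mid y_2=y]=\frac{\mathbb E[R_{A'}(\eta_1',y);\,\eta_1'<y]}{U(y)}=\frac{n\,\mathbb E(y-\min_i\eta_i')_+}{(N+1)\,U(y)}.$$
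The last expectation lies between $y-1/(N+1)$ and $y$. Hence
$$|\mathbb E_{\mathbb Q}X_2-1|\le \frac{C}{n}\big(q+\mathbb E_{\mathbb Q}\,y_2^{-1}\big)\le \frac{Cq}{n}.$$
By Lemmas 9(c) and 8(a),
$$\mathbb E_{\mathbb Q}[|X_2-1|;\mathcal G^c]\le C\,\mathbb E_{\mathbb Q}[\sigma;\sigma>1/m]\le Cm^2/n.$$
This proves (20) for $l=2$.

**The product.** All factors of $\Pi$ lie in $[0,H]$. Taylor's formula and the Cauchy–Schwarz inequality give
$$\Big|\Pi-1-\sum_e(X_{k(e)}-1)\Big|\le mH^m\sum_e(X_{k(e)}-1)^2 .$$
By Lemma 9(a) and (21), $\mathbb E'[H^m(X_l-1)^2]\le C\|\chi_l\|_8^2$ on $\mathcal G$. So (19) and (20) give
$$\mathbb E_{\mathbb Q}[\Pi;\mathcal G]=\mathbb Q(\mathcal G)+O(\varepsilon)=1+O(\varepsilon).$$

**The loss term.** On $\mathcal G$, the bound $\Pi\le H^m$, Lemma 9(a,c), (12), (13) and Hölder's inequality give
$$\mathbb E'[\Pi D]\le C\|D\|_2\le Cm\,\bar\sigma_3e^{-cu_3^2/\bar\sigma_3^2}+C\sum_{l=4}^qe^{-cu_l^2/\bar\sigma_l^2}.$$
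Apply Lemma 8(c) with $b=1$ to the first term and with $b=2$ to the others:
$$\mathbb E_{\mathbb Q}[\Pi D;\mathcal G]\le C\,\frac{mq^2}n+C\,\frac qn\sum_{l=4}^q\Big(l+\frac{q^2}{l^2}\Big)\le C\varepsilon.$$
By (7), $\mathbb E_{\mathbb Q}[Z;\mathcal G]=1+O(\varepsilon)$.

### 4.5 The contribution of $\mathcal G^c$

Since $Z\le H^m$, Lemmas 9(a) and 8(a) give $\mathbb E_{\mathbb Q}[Z;\,\sigma_1\le1/m<\sigma_2]\le C\varepsilon$.

If $\sigma_1>1/m$, then $y_1<y_*:=2m^2/n$. So it remains to show, under the original measure, that
$$\mathbb E\Big[\prod_e\tau_e;\ y_1<y_*\Big]\le C\varepsilon\,\Psi(F). \tag{22}$$

Condition on $y_1$, on the vertex $\rho\in V(F)$ arriving at $y_1$, and on the set $I$ of vertices arriving earlier. The other arrival times, minus $y_1$, are i.i.d. $\mathrm{Exp}(1)$. Deleting the customers in $I$ can only increase each $\tau_e$. Apply Lemma 4 and the rooted form of Lemma 5 with $V=[n]\setminus I$. They bound the conditional expectation of $\prod_e\tau_e$ by
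$$n^m\,\mathbb P(F\subseteq M_{n-|I|}).$$
By Proposition 7, this is at most $C\Psi(F)$ when $|I|\le n/(2m)$. It is always at most $n^m$.

We have $\mathbb P(y_1<y_*)\le qy_*\le4\varepsilon$. The Chernoff bound gives
$$\mathbb P\big(\nu[0,y_*)>n/(2m)\big)\le(4e\varepsilon)^{n/(2m)}\le e^{-n/(2m)}.$$
So the left side of (22) is at most $C\varepsilon\Psi(F)+n^me^{-n/(2m)}$. Since $m\le n^{1/3}$, the last term is at most $C/n\le C\varepsilon\Psi(F)$. This proves (22) and completes the proof of Theorem 1. ∎

## 5. Consequences and optimality

We use three results of [M]. Write $(x)_p$ for the falling factorial.

- **(M1)** [M, Proposition 1.5 and Section 4.2]. We have $\Psi(P_k)\sim k^2/12$, $\Psi(P_1)=2$ and $\Psi(P_2)=8-4\zeta(3)$.

- **(M2)** [M, Section 5 and Lemma 5.1]. Let $\mathcal T$ be the set of isomorphism types of trees spanned by a root and $p$ other labelled vertices, each within distance $r$ of the root. Such trees have at most $pr$ edges, and
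$$\mathbb E(\mathrm{vol}_n(r))_p=\sum_{T\in\mathcal T}(n-1)_{|E(T)|}\,\mathbb P(T\subseteq M_n),$$
$$\mathbb E(\mathrm{vol}_\infty(r))_p=\sum_{T\in\mathcal T}\Psi(T)\le(p+1)!\,8^pr^{3p}.$$
The first identity is a direct count. It holds for all $n$ if trees with more than $n$ vertices contribute zero.

- **(M3)** [M, Lemma 5.2]. A tree with $v\ge2$ vertices, $\ell$ leaves and diameter $d$ satisfies $\Psi\le v\,\zeta(2)^\ell d^{\ell-1}$.

**Proof of Corollary 2.** Part (a) follows from Theorem 1 and $\mathbb P(d_{M_n}(1,2)=k)=(n-2)_{k-1}\mathbb P(P_k\subseteq M_n)$.

For (b), apply Theorem 1 to each term in (M2), using $(n-1)_m=n^m(1+O(m^2/n))$. This proves the claim for factorial moments. Ordinary moments are nonnegative combinations of factorial moments. Finally, $\mathbb E\,\mathrm{vol}_\infty(r)=\sum_{k\le r}\Psi(P_k)\sim r^3/36$ by (M1).

For (c), we may assume that $\lambda$ is large and $\lambda r^3\le n$. For an integer $1\le p\le\lambda/2$, every tree in (M2) has $\varepsilon\le p^3r^3/n\le p^2$. Proposition 7 and (M2) give $\mathbb E(\mathrm{vol}_n(r))_p\le(C_1pr^3)^p$ for an absolute constant $C_1\ge1$. By Markov's inequality,
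$$\mathbb P(\mathrm{vol}_n(r)\ge\lambda r^3)\le(2C_1p/\lambda)^p.$$
Take $p=\lfloor\lambda/(4C_1)\rfloor$.

For (d), the convergence in [ABGM] implies that $n^{-1/3}d_{M_n}(1,2)\to\mathscr D$ in law. Part (b) with $p=1$ and $r=\lfloor xn^{1/3}\rfloor$ gives the claim at continuity points $x<1$. Right-continuity extends it to all $x<1$, and it is trivial for $x\ge1$. ∎

**Proof of Corollary 3.** Let $T$ have $k\geq1$ edges. We have $\mathrm{emb}_n(T)^j=\sum_F\mathrm{emb}_n(F)$, where the sum runs over the ways of gluing $j$ labelled copies of $T$ into a forest $F$. If $F$ has $d$ components, Theorem 1 gives
$$\mathbb E\,\mathrm{emb}_n(F)=n^d\,\Psi(F)\,(1+O_j(k^3/n)).$$
The disjoint union contributes $(n\Psi(T))^j(1+O_j(k^3/n))$. For fixed $T$, the finitely many other gluings contribute $O(n^{j-1})$. The cases $j=1,2$ prove the second statement.

Now let $T=P_k$. A connected union of $i$ copies can be built by adding copies one at a time, keeping the union connected. Each new copy meets the existing tree in a subpath. That subpath is determined by its two endpoints in the tree and its starting position in the new copy. So there are $O_i(k^{3(i-1)})$ connected gluings.

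Each such gluing has at most $2i$ leaves and $ik$ edges, so $\Psi=O_i(k^{2i})$ by (M3). Since $\Psi(P_k)\ge ck^2$, a component formed from $i$ copies contributes in total a factor
$$O_i\big((n\Psi(P_k))^i\,(k^3/n)^{i-1}\big).$$
Hence the $j$-th moment of $\mathrm{emb}_n(P_k)/(n\Psi(P_k))$ is $1+O_j(k^3/n)$. Expanding the $p$-th power proves the first statement. ∎

**Optimality.** Write $\varrho_n(F)=n^m\mathbb P(F\subseteq M_n)/\Psi(F)$.

First, $\sum_k\mathbb P(d_{M_n}(1,2)=k)=1$ implies
$$\frac1n\sum_{k\le4n^{1/3}}\Psi(P_k)\,\varrho_n(P_k)\le1+o(1).$$
By (M1), the same sum without the factors $\varrho_n(P_k)$ tends to $16/9$. So for all large $n$, some $k\le4n^{1/3}$ has $\varrho_n(P_k)\le2/3$. The range $m=o(n^{1/3})$ for $\varrho_n\to1$ therefore cannot be enlarged to $m=O(n^{1/3})$. The same holds for the formula $\mathbb E\,\mathrm{vol}_n(r)\sim r^3/36$, because $\mathrm{vol}_n(r)<n$.

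Second, let $F$ consist of two disjoint edges. Counting ordered pairs of edges of $M_n$, as in [TZ], gives
$$\tfrac14(n)_4\,\mathbb P(F\subseteq M_n)+(n)_3\,\mathbb P(P_2\subseteq M_n)=(n-1)(n-2).$$
By (M1),
$$\varrho_n(F)=\frac n{n-3}\big(1-n\,\mathbb P(P_2\subseteq M_n)\big)=1-\frac{5-4\zeta(3)+o(1)}n,$$
and $5-4\zeta(3)>0$.

Thus any bound $|\varrho_n(F)-1|=O(m^a/n^b)$ with $a\ge0$ that holds for all $m\le4n^{1/3}$ must have $b\le1$ and $a\ge3b$. Theorem 1 attains $b=1$ and $a=3$.
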